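\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Df}{\mathfrak{D}_f}
\newcommand{\xx}{\mathbf{x}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dis}{discrim}

\title[A short proof of the discriminant method]{A short proof of the
discriminant method for the homological monodromy of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

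\begin{abstract}
We give a short proof of Escario's theorem, which computes the vanishing cycles
and the Picard--Lefschetz operators of a Morse polynomial in two variables from
the braid monodromy of a discriminant curve. The vanishing cycles are identified
by a divisibility argument in relative homology, without being constructed.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $f:\C^2\to\C$ be a Morse polynomial, monic in $y$, and let $B_f$ be its
bifurcation set, the smallest set outside which $f$ is a smooth fiber bundle. It
is finite by R.~Thom~\cite{Th}, and for the tame polynomials of
S.~A.~Broughton~\cite{Br} it consists of the critical values. The coordinate $x$
makes each fiber $f^{-1}(t)$ a branched covering of a line. As $t$ varies, the
branch points sweep out the discriminant curve $\Df$. The \emph{discriminant
method} of M.~Escario~\cite[Theorem~4.10]{Es} recovers the homological monodromy
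of $f$ from the permutation monodromy of one such covering and the braid
monodromy $\nabla$ of $\Df$. For a meridian $\gamma$ of a critical value, one
writes $\nabla(\gamma)=\beta^{-1}\sigma_j\beta$ in any way, applies $\beta$ to the
loop $\mu_{j+1}\cdot\mu_j$ around two consecutive branch points, and lifts the
result to the fiber. The theorem says that this gives the vanishing cycle, and
that the braids act on these loops as the monodromy acts on the cycles.

The proof in \cite[Section~6]{Es} constructs a vanishing circle over a collapsing
segment and carries it to the base fiber. It deals with the choice of $\beta$
through the generators of the centralizer of $\sigma_1$ found by R.~Fenn,
D.~Rolfsen and J.~Zhu~\cite{FRZ}, and it assembles the monodromy from explicit
local diffeomorphisms. The shortest route we know in the literature goes through
the lemma of I.~Berstein and A.~L.~Edmonds~\cite[Lemma~4.2]{BE} that a liftable
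half twist lifts to a Dehn twist. See A.~Loi and
R.~Piergallini~\cite[Proposition~1.2]{LP}, D.~Auroux~\cite[Section~3]{Au}, and the
related matching cycles in P.~Seidel's book~\cite[Sections~15 and~16]{Se}. On that
route, after proving the lifting lemma, one still has to compare the circle over
the arc of the half twist with the vanishing cycle and with the lifted loop, and
to show that the choice of $\beta$ does not matter.

Our proof omits all these steps. Let $V$ be the base fiber and $Q\subset V$ the
preimage of the base point of the $x$-line. The meridians $\mu_n^\beta$ lift to a
basis $(e_n)$ of $H_1(V,Q)$. The braid $\beta^{-1}\sigma_j\beta$ sends
$\mu_j^\beta$ to $\mu_{j+1}^\beta$, so the monodromy $h$ sends $e_j$ to $e_{j+1}$.
The cycle produced by the method is therefore
\[
e_{j+1}-e_j=h_*(e_j)-e_j .
\]
The right side is a multiple of the vanishing cycle, because $h$ is supported in
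an annulus around that cycle. The left side is indivisible. Hence the multiple is
$\pm1$, whichever $\beta$ was chosen. We never need to know what $h$ does inside
the annulus.

The ingredients are known, and our contribution is this way of combining them.
The group $H_1(V,Q)$ is the group of $1$-chains modulo boundaries of
\cite[Section~4.1]{Es}. Its basis comes from the usual graph model of a simple
covering (see J.~Licata and V.~V\'ertesi~\cite[Section~2.1]{LV}), and the use of
such relative classes goes back at least to the polar method of
A.~M.~Gabri\'elov~\cite{Ga}. P.~Lairez, E.~Pichon-Pharabod and
P.~Vanhove~\cite[Section~2.1]{LPV} read vanishing cycles of projective pencils
from the image of $h_*-1$ on absolute homology. Absolute homology would not
suffice here, since that image is zero for $f=x^2+y^2$.

Section~\ref{s:braids} fixes conventions and Section~\ref{s:disc} contains a local
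computation on $\Df$. The theorem is stated in Section~\ref{s:method} and proved
in Section~\ref{s:proof}. No result of \cite{Es} is used.

\section{Meridians, braids and Hurwitz moves}\label{s:braids}

The material of this section is standard; see \cite{Bi}. Paths and braids are
composed from left to right, and homology has integer coefficients.

\begin{definition}
Let $\Omega$ be a closed disk with a base point on $\partial\Omega$, and let
$S\subset\Int\Omega$ be finite. A \emph{meridian} of $s\in S$ is a based loop
$\varphi=r\cdot\partial D\cdot r^{-1}$ in $\Omega\setminus S$, where $D$ is a closed
topological disk with $D\cap S=\{s\}$. It is \emph{simple} if $r$ is an arc that
meets $D$ only at its end, and then we put $K_\varphi:=r\cup D$. A \emph{geometric
basis} is a list of simple meridians, one for each point of $S$, such that the
sets $K_\varphi$ meet only at the base point and the product of the list in
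reverse order is homotopic to $\partial\Omega$.
\end{definition}

Let $X\subset\C$ be a closed disk with base point $*\in\partial X$. A braid $\tau$
from a finite set $\mathbf{s}\subset\Int X$ to another one $\mathbf{s}'$ is traced
by an isotopy $(H_u)_{u\in[0,1]}$ of $X$ that starts at the identity and fixes
$\partial X$. The \emph{Hurwitz move} of $\tau$ is
\[
\pi_1(X\setminus\mathbf{s};*)\longrightarrow\pi_1(X\setminus\mathbf{s}';*),
\qquad \alpha\longmapsto\alpha^\tau:=H_1\circ\alpha .
\]
This is a right action, and it takes geometric bases to geometric bases.

Let $\xx:=\{1,\dots,k\}\subset\Int X$. The braid group $\B_k$ of $\xx$ is generated
by the positive half twists $\sigma_j$ along the segments $[j,j+1]$, and any two
positive half twists along arcs are conjugate. The standard geometric basis
$(\mu_1,\dots,\mu_k)$ of $\pi_1(X\setminus\xx;*)$ satisfies
\begin{equation}\label{e:artin}
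\mu_j^{\sigma_j}=\mu_{j+1},\qquad
\mu_{j+1}^{\sigma_j}=\mu_{j+1}\cdot\mu_j\cdot\mu_{j+1}^{-1},\qquad
\mu_n^{\sigma_j}=\mu_n\quad(n\neq j,j+1).
\end{equation}
We will need only the first of these equalities.

\section{Local properties of the discriminant}\label{s:disc}

Let $f\in\C[x,y]$ be monic of degree $N$ in $y$. Put
$d(t,x):=\dis_y(f(x,y)-t)$ and $k:=\deg_x d$. The map $\phi:=(f,x):\C^2\to\C^2$ is
proper, and it is an $N$-sheeted covering over $\{d\neq0\}$. We fix closed disks
$T,X\subset\C$ and put $\Df:=\{d=0\}\cap(T\times X)$. From now on we assume the
following, which is the setting of \cite[Section~4]{Es}.

\begin{hypothesis}\label{h:main}\hfill
\begin{enumerate}[(i)]
\item For every $t\in T$ the polynomial $d(t,\cdot)$ has degree $k$, and its set of
roots $\xx^t$ lies in $\Int X$. Also $\xx\subset\Int X$.
\item The critical points $p_1,\dots,p_{\mu(f)}$ of $f$ are nondegenerate, and the
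values $t_i:=f(p_i)$ are distinct and lie in $\Int T$. We write $P:=\{p_i\}$.
\item The curve $\Df$ is reduced and has no singular point over
$f(P)\cup\partial T$.
\end{enumerate}
\end{hypothesis}

Since $\Df$ is reduced, the set $\mathcal{T}:=\{t\in T\mid\#\xx^t<k\}$ is finite.
We fix $\star\in\partial T$ and write
\[
V_t:=f^{-1}(t)\cap(X\times\C),\qquad V:=V_\star,\qquad \pi:V\to X,\ (x,y)\mapsto x .
\]

\begin{lemma}\label{l:local}
Let $(t_0,x_0)$ be a smooth point of $\Df$. Then $f(x_0,y)-t_0$ has exactly one
multiple root $y_0$, and this root is double. Near $(t_0,x_0)$ the curve $\Df$ is a
graph $t=g(x)$. The order of $g-t_0$ at $x_0$ is $2$ if $(x_0,y_0)\in P$, and $1$
otherwise.
\end{lemma}

\begin{proof}
Up to sign, $d$ is the determinant of the Sylvester matrix of $f-t$ and $f_y$,
whose corank is the degree in $y$ of their greatest common divisor. The
determinant has zero differential at matrices of corank at least $2$, whereas $d$
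has nonzero differential at $(t_0,x_0)$. So the corank is $1$, which is the first
assertion.

Thus $f_{yy}(x_0,y_0)\neq0$, and $f_y=0$ has a holomorphic solution $y=\eta(x)$ with
$\eta(x_0)=y_0$. Put $g(x):=f(x,\eta(x))$. The graph of $g$ is contained in the
smooth germ of $\Df$, so it equals that germ. Along $y=\eta(x)$ we have $g'=f_x$
and $g''=(f_{xx}f_{yy}-f_{xy}^2)/f_{yy}$, which gives the order.
\end{proof}

\begin{corollary}\label{c:local}\hfill
\begin{enumerate}[(a)]
\item We have $\star\notin\mathcal{T}$. Over each point of $\xx^\star$ the map $\pi$
has exactly one ramification point, of index $2$.
\item As $t$ runs positively along a small circle around $t_i$, the set $\xx^t$
performs a positive half twist.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{l:local} applies at all points of $\Df$ over $\star$ and over $t_i$. It
gives (a) because $V\cap P=\emptyset$. The only critical point in $V_{t_i}$ is
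$p_i$. So over a small disk around $t_i$, the curve $\Df$ is the disjoint union of
$k-2$ graphs of holomorphic functions of $t$ and one branch $t-t_i=z^2$ through
$\phi(p_i)$, where $z$ is a local holomorphic coordinate on $X$. This gives (b).
\end{proof}

\section{The discriminant method}\label{s:method}

A loop $\gamma$ in $T\setminus\mathcal{T}$ based at $\star$ defines the braid
$b(\gamma):u\mapsto\xx^{\gamma(u)}$. Fix any braid $\tau$ from $\xx$ to
$\xx^\star$ (in \cite{Es} it is supplied by a base set of braids). The \emph{braid
monodromy} is $\nabla(\gamma):=\tau\, b(\gamma)\,\tau^{-1}\in\B_k$. We identify
$\pi_1(X\setminus\xx;*)$ with $\pi_1(X\setminus\xx^\star;*)$ by the Hurwitz move of
$\tau$, so that $\nabla(\gamma)$ and $b(\gamma)$ act in the same way.

\subsection{Relative homology of the regular fiber}
The covering $\phi$ is trivial over the disk $T\times\{*\}$. Let
$q_1(t),\dots,q_N(t)\in\partial V_t$ be its sections, and let
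$Q:=\{q_1(\star),\dots,q_N(\star)\}$. As $Q$ is finite, $H_1(V)$ is a subgroup of
$H_1(V,Q)$.

\begin{notation}
For $\alpha\in\pi_1(X\setminus\xx^\star;*)$, let $(\alpha)_l\in H_1(V,Q)$ be the class
of the lifting of $\alpha$ that starts at $q_l(\star)$. It ends at some
$q_{l'}(\star)$, and $m(\alpha)$ denotes the permutation $l\mapsto l'$. Then
$(\alpha\cdot\alpha')_l=(\alpha)_l+(\alpha')_{l'}$.
\end{notation}

\begin{lemma}\label{l:model}
Let $(\nu_1,\dots,\nu_k)$ be a geometric basis of $\pi_1(X\setminus\xx^\star;*)$. Each
$m(\nu_n)$ is a transposition $(a,b)$, with $a<b$ depending on $n$. If
$e_n:=(\nu_n)_a$, then $(\nu_n)_b=-e_n$ and $(\nu_n)_l=0$ for $l\neq a,b$. The
classes $e_1,\dots,e_k$ form a basis of $H_1(V,Q)$.
\end{lemma}

\begin{proof}
The disk $X$ deformation retracts onto $\bigcup_nK_{\nu_n}$. The deformation lifts
to $V$, because $\pi$ is unramified outside the interior of this set. The sets
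$\pi^{-1}(K_{\nu_n})$ meet only in $Q$, so
\[
H_1(V,Q)=\bigoplus_nH_1(\pi^{-1}(K_{\nu_n}),Q).
\]
By Corollary~\ref{c:local}(a), the components of $\pi^{-1}(K_{\nu_n})$ are $N-2$
copies of $K_{\nu_n}$, each containing one point of $Q$, and a disk with two tails,
which end at the remaining points $q_a(\star)$ and $q_b(\star)$. The loop $\nu_n$
exchanges these two points. All the components are contractible, so the $n$-th
summand is infinite cyclic and the class of a path in it depends only on its ends.
\end{proof}

\subsection{Monodromy and vanishing cycles}\label{s:classical}
Over $T\times(\C\setminus\Int X)$ the map $\phi$ is unramified, so it is the product
of $T$ with a fixed covering. Hence $f^{-1}(t)$ is $V_t$ with an open collar
attached, and these collars form a trivial family in which the sections $q_l$ are
constant. By Ehresmann's theorem the compact surfaces $V_t$ form a bundle over
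$T\setminus f(P)$. A loop $\gamma$ in this base thus has a monodromy
$h_\gamma:V\to V$, equal to the identity on $\partial V$ and unique up to isotopy
relative to $\partial V$. It acts on $H_1(V,Q)$ by parallel transport: if $c_u$ is
a continuous family of paths in $V_{\gamma(u)}$ with ends on the sections $q_l$,
then $(h_\gamma)_*[c_0]=[c_1]$.

\begin{definition}
A \emph{distinguished basis} of $f$ is a list $(\gamma_1,\dots,\gamma_{\mu(f)})$ in
$\pi_1(T\setminus\mathcal{T};\star)$ such that $\gamma_i$ is represented by a
meridian of $t_i$, and the image of the list in $\pi_1(T\setminus f(P);\star)$ is
represented by a geometric basis $(\tilde\gamma_i)$.
\end{definition}

We use two textbook facts about a nondegenerate critical point; see
\cite[Chapters~1 and~2]{AGV} or \cite[Sections~5 and~6]{La}. First,
$H_2(f^{-1}(K_{\tilde\gamma_i}),f^{-1}(\star))$ is infinite cyclic, generated by the
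thimble. The boundary $v_i\in H_1(V)$ of the thimble, defined up to sign, is the
\emph{vanishing cycle} of $\gamma_i$. Second, $h_{\gamma_i}$ can be taken to be the
identity outside an annulus in $\Int V$ whose core represents $v_i$. For a relative
cycle $c$, suitably subdivided, $h_{\gamma_i}(c)-c$ is then a cycle in this annulus.
This gives the weak form of the Picard--Lefschetz formula
\begin{equation}\label{e:PL}
(h_{\gamma_i})_*(c)-c\in\Z\,v_i\qquad\text{for all }c\in H_1(V,Q).
\end{equation}
The next lemma is also classical (see \cite{Br,NN}); we recall the usual argument.

\begin{lemma}\label{l:indep}
The cycles $v_1,\dots,v_{\mu(f)}$ are linearly independent. They form a basis of
$H_1(V)$ if $B_f\subset T$, in particular if $f$ is tame.
\end{lemma}

\begin{proof}
Hypothesis~\ref{h:main}(i) persists on a neighborhood of $T$, so the description
of the fibers above shows that $B_f\cap T=f(P)$. Add to the $\tilde\gamma_i$ simple
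meridians of the points of $B_f\setminus T$, so that the corresponding sets $K_b$,
$b\in B_f$, meet only at $\star$. Their union $K$ is a deformation retract of $\C$,
and $f$ is a bundle outside $\Int K$, so $f^{-1}(K)$ is contractible. With
$F:=f^{-1}(\star)$, the boundary map is therefore an isomorphism
\[
\bigoplus_{b\in B_f}H_2(f^{-1}(K_b),F)=H_2(f^{-1}(K),F)\longrightarrow H_1(F)=H_1(V).
\]
It sends a generator of the infinite cyclic summand $b=t_i$ to $v_i$.
\end{proof}

\subsection{The method for a Morse polynomial}

\begin{theorem}[{Escario \cite[Theorem~4.10]{Es}}]\label{t:main}
Assume Hypothesis~\ref{h:main}. Let $(\gamma_1,\dots,\gamma_{\mu(f)})$ be a
distinguished basis of $f$, let $1\leq j\leq k-1$, and put
$\delta:=\mu_{j+1}\cdot\mu_j$.
\begin{enumerate}[(1)]
\item There are braids $\beta_i\in\B_k$ with
$\nabla(\gamma_i)=\beta_i^{-1}\sigma_j\beta_i$.
\item For every choice of such braids the following hold.
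\begin{enumerate}[(a)]
\item The permutation $m(\mu_j^{\beta_i})$ is a transposition $(a_i,b_i)$, $a_i<b_i$.
\item All liftings of $\delta^{\beta_i}$ are closed. The first nonzero class among
$(\delta^{\beta_i})_1,\dots,(\delta^{\beta_i})_N$ is
$\Delta_i:=(\delta^{\beta_i})_{a_i}$, and $\Delta_i=\pm v_i$. Thus
$(\Delta_1,\dots,\Delta_{\mu(f)})$ is a distinguished system of vanishing cycles. It
is linearly independent, and it is a basis of $H_1(V)$ when $B_f\subset T$.
\item With $\beta_{s,i}:=\beta_s\nabla(\gamma_i)$ we have
$(h_{\gamma_i})_*(\Delta_s)=(\delta^{\beta_{s,i}})_{a_s}$. This class has the form
$\Delta_s-n\Delta_i$ with $n\in\Z$. For $s\neq i$, no other lifting of
$\delta^{\beta_{s,i}}$ has this form.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
The statement spells out some conventions that are implicit in
\cite[Theorem~4.10]{Es}. We need $j<k$ for $\sigma_j$ to exist, and homotopies of
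$\gamma_i$ must avoid $\mathcal{T}$ for $\nabla(\gamma_i)$ to be defined. Uniqueness
in (2c) needs $s\neq i$, because $0$ and $-\Delta_i$ also have the form
$\Delta_i-n\Delta_i$.

The inclusion $B_f\subset T$ is imposed in the introduction of \cite{Es}. We use
it only to know that the $\Delta_i$ span $H_1(V)$, and there it cannot be dropped.
Indeed, $y^3+xy^2+y$, which is Broughton's example in other coordinates, satisfies
Hypothesis~\ref{h:main} when $T$ is a small disk around a generic value and $X$ is
large. It has no critical points, but its generic fiber is $\C\setminus\{0\}$.
\end{remark}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{The braids}
Represent $\gamma_i$ by a meridian with a small circle. By
Corollary~\ref{c:local}(b), the braid $\nabla(\gamma_i)$ is conjugate to a positive
half twist, hence to $\sigma_j$. This proves~(1). Part~(2) rests on the following
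consequence of homotopy lifting.

\begin{lemma}\label{l:transport}
For all $\gamma\in\pi_1(T\setminus\mathcal{T};\star)$,
$\alpha\in\pi_1(X\setminus\xx^\star;*)$ and $1\leq l\leq N$,
\[
m(\alpha^{\nabla(\gamma)})=m(\alpha)\qquad\text{and}\qquad
(\alpha^{\nabla(\gamma)})_l=(h_\gamma)_*\big((\alpha)_l\big).
\]
\end{lemma}

\begin{proof}
Let $(H_u)$ be an isotopy tracing $b(\gamma)$, so that
$H_u(\xx^\star)=\xx^{\gamma(u)}$. The map
\[
[0,1]^2\longrightarrow T\times X,\qquad
(u,w)\longmapsto\big(\gamma(u),H_u(\alpha(w))\big)
\]
avoids $\Df$. It therefore lifts through $\phi$ to a map $(u,w)\mapsto c_u(w)$ with
$c_0(0)=q_l(\star)$. The sides $w=0$ and $w=1$ of the square go into
$T\times\{*\}$, so the lifting of each side stays in one section. Thus $c_u$ is a
path in $V_{\gamma(u)}$ from $q_l(\gamma(u))$ to $q_{l'}(\gamma(u))$, with $l'$
independent of $u$. Both equalities follow, since $c_0$ lifts $\alpha$ and $c_1$
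lifts $\alpha^{\nabla(\gamma)}$.
\end{proof}

\subsection{The vanishing cycles}
Fix $i$ and any $\beta_i$ as in (1). Apply Lemma~\ref{l:model} to the geometric
basis $\nu_n:=\mu_n^{\beta_i}$. This gives (2a) and a basis $(e_n)$ of $H_1(V,Q)$.
By \eqref{e:artin},
\[
\nu_j^{\nabla(\gamma_i)}=\mu_j^{\sigma_j\beta_i}=\nu_{j+1}.
\]
So Lemma~\ref{l:transport} gives $m(\nu_{j+1})=m(\nu_j)=(a_i,b_i)$ and
$(h_{\gamma_i})_*(e_j)=e_{j+1}$. All liftings of
$\delta^{\beta_i}=\nu_{j+1}\cdot\nu_j$ are therefore closed, and by
Lemma~\ref{l:model}
\begin{equation}\label{e:lifts}
(\delta^{\beta_i})_l=
\begin{cases}
e_{j+1}-e_j=\Delta_i&\text{if }l=a_i,\\
e_j-e_{j+1}=-\Delta_i&\text{if }l=b_i,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Since $a_i<b_i$, the first nonzero class is $\Delta_i$. By \eqref{e:PL} there is an
integer $\lambda$ with
\[
e_{j+1}-e_j=(h_{\gamma_i})_*(e_j)-e_j=\lambda\,v_i .
\]
Comparing coefficients of $e_{j+1}$ shows that $\lambda$ divides $1$. Hence
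$\Delta_i=\pm v_i$, and Lemma~\ref{l:indep} completes the proof of (2b).

\subsection{The monodromy operators}
Lemma~\ref{l:transport} with $\alpha=\delta^{\beta_s}$ and $\gamma=\gamma_i$ gives
$(\delta^{\beta_{s,i}})_l=(h_{\gamma_i})_*\big((\delta^{\beta_s})_l\big)$ for every
$l$. For $l=a_s$ this is the formula in (2c), and by \eqref{e:PL} and (2b) the class
equals $\Delta_s-n\Delta_i$ for some $n\in\Z$. By \eqref{e:lifts}, the other
liftings have class $-\Delta_s+n\Delta_i$ or $0$. If $s\neq i$, neither lies in
$\Delta_s+\Z\Delta_i$, because $\Delta_s$ and $\Delta_i$ are linearly independent.
This proves (2c) and the theorem.\qed

\end{document}
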